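\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathsf{E}}
\begin{document}

\title{Self-triggered differential light scattering:\\
resolving the sonoluminescence turnaround below the intensity-noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential light scattering (DLS) follows the collapse of a
sonoluminescing bubble with slow detectors, but intensity noise has held
its resolution to about 0.5~ns. We show that this limit can be removed by
randomizing the delays and using the turnaround as the time reference.
For a reproducible waveform with an isolated turnaround, at any fixed
noise level and with bounded jitter of unknown distribution, $N$ pulse
pairs resolve turnaround durations down to order $N^{-3/16}$. With a
third pulse and the same two detectors, the waveform is recovered at any
chosen instant with an error of order $\tau+N^{-1/6}$, where $\tau$
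bounds the half-width of the turnaround. Both exponents are proved
optimal for any fixed number of pulses per shot, and the term $\tau$
cannot be reduced by any power of $N$. The results are analytical; no
measurements are reported.
\end{abstract}
\maketitle

In the decades since single-bubble sonoluminescence was
discovered~\cite{gaitan}, most of the bubble's cycle has become well
understood~\cite{brenner}. The turnaround from collapse to rebound, which
takes less than a nanosecond, remains the hardest part to observe. Pulsed
Mie scattering reached a resolution of about 0.5~ns~\cite{weninger97},
and time-correlated photon counting later achieved better than
50~ps~\cite{weninger00}. Streak cameras~\cite{gompf} and x-ray
free-electron laser pulses~\cite{hoeppe} have also been applied. All of
these methods depend on a fast detector or on external timing.
Differential light scattering (DLS), introduced by Vacca, Morgan, and
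Laughlin~\cite{vacca}, avoids that dependence. Two pulses with a fixed
optical delay sample the scattered intensity $I(t)$, and the difference
of the readings is plotted against the first. Intensity noise broadens
this plot, however, and it limited the resolution to about 0.5~ns.

Our aim is to remove that limit without reducing the noise or adding a
clock, and to find how many shots this must cost. The method rests on two
ideas: (i) averaging over random delays with signed weights, which
cancels the bias due to noise exactly, and (ii) choosing the weights so
that the turnaround acts as a trigger. We obtain explicit estimators for
the duration of the turnaround and for $I(t)$ itself, together with lower
bounds showing that their rates of convergence are optimal.

Differential sampling goes back to Rella \emph{et al.}~\cite{rella}.
Recovering a randomly shifted signal from its correlations is
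classical~\cite{lohmann}, and its statistical cost is studied as
multireference alignment~\cite{perry}. In that field Al-Ghattas
\emph{et al.}~\cite{alghattas} give error bounds for continuous signals,
observing the whole shifted curve on each shot with known noise
covariance, and Bendory \emph{et al.}~\cite{bendory20} treat
undersampled discrete signals. Jitter has also been treated by manifold
embedding of high-dimensional snapshots~\cite{fung}, by deconvolving a
known or measured jitter law~\cite{delaigle,saalfrank}, and by using a
second response to identify the model~\cite{schennach}. We borrow two
further ideas. A corner can serve as a holographic reference once a
correlation is differentiated~\cite{heraldo}, and a signal can be read
from a ratio of third- to second-order correlations~\cite{bendory18}. To
our knowledge, neither the estimators below, which use two numbers per
shot, nor the optimal rates have been given before.

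We measure time in units of a bound on the jitter, which was about 1~ns
in Ref.~\cite{vacca}. In each shot, pulses arrive at times $T+a_j$, where
$T=t_0+J$. The nominal time $t_0$ and the offsets $a_j$ are chosen. The
error $J$ is common to the pulses and is not observed. It may drift or be
correlated between shots, provided that $|J|\le1$ and that the sequence
of errors is independent of the settings. We condition on that sequence
throughout.

Polarization routes each pulse to one of two integrating detectors, as in
Ref.~\cite{vacca}. Given the arrival times, the readings $Y_1,Y_2$ are
independent between detectors and between shots. The mean $S$ of a
reading is the sum of $I$ over the pulses it receives. Its variance is
$\alpha+\beta S+\gamma S^2$, which covers electronic, shot, and
multiplicative noise. The nonnegative coefficients are unknown and may
differ between detectors. The noise law is otherwise arbitrary, subject
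to $\E Y_i^4\le K$, where $\E$ denotes expectation.

The first idea is implemented as follows. Let $\nu_j$ be finite signed
measures, with total variations $\|\nu_j\|$, and set
\[
I_j(t)=\int I(t+a)\,\nu_j(da).
\]
Draw $a_j$ from the distribution $|\nu_j|/\|\nu_j\|$, and give it the
weight $w_j=\pm\|\nu_j\|$ according to the sign of $\nu_j$ there. Draw
$t_0$ uniformly from $[-L,L]$, with $L>1$. All draws are independent. For
a batch of $n$ shots, define
\[
\langle f\rangle=\int\rho(t)f(t)\,dt,
\]
where $\rho(t)$ is the fraction of shots with $|t-J|\le L$. Whatever the
jitter, $0\le\rho\le1$, $\rho=1$ for $|t|\le L-1$, $\rho=0$ for
$|t|>L+1$, and the total variation of $\rho$ is at most 2. We use nothing
else about $\rho$, so it may differ between batches.

Suppose that $\nu_1$ and $\nu_2$ have zero total mass. Then
$\E w_1=\E w_2=0$, and multiplication by $w_1w_2$ removes from an average
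every term that lacks either $a_1$ or $a_2$. With one pulse on each
detector, only the cross term of $(Y_2-Y_1)^2$ survives. Writing a bar
for the batch mean, we have exactly
\begin{equation}\label{pair}
-L\,\E\,\overline{w_1w_2(Y_2-Y_1)^2}=\langle I_1I_2\rangle .
\end{equation}
Triple correlations need one more delay arm but no third detector. Send
pulses 1 and 2 to the first detector and pulse 3 to the second. The
conditional mean of $Y_1^2$ is $\alpha+\beta S+(1+\gamma)S^2$, with
$S=I(T+a_1)+I(T+a_2)$. Hence
\begin{equation}\label{triple}
\begin{split}
L\,\E\,\overline{w_1w_2Y_1^2}&=(1+\gamma)\langle I_1I_2\rangle,\\
L\,\E\,\overline{w_1w_2w_3Y_1^2Y_2}
 &=(1+\gamma)\langle I_1I_2I_3\rangle .
\end{split}
\end{equation}
All measures used below have bounded $\|\nu_j\|$, so each batch mean has
standard deviation $O(n^{-1/2})$.

The second idea requires a description of the waveform, though no
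equation of motion. We assume that $0\le I\le I_{\max}$ and that $I$ is
Lipschitz, with $|I'|\le U$, at all times. In the window $|t|<W$, where
$W=2L$, we also assume
\begin{equation}\label{class}
I''=V\mu+m,\qquad 0<V_0\le V\le V_1 .
\end{equation}
Here $V$ is the change of slope at the turnaround. The unknown
probability distribution $\mu$ describes how that change is spread in
time. It is supported in $[-\tau,\tau]$, with $\tau$ a known bound, and
its mean defines $t=0$. Its standard deviation $s$ is the
\emph{duration} of the turnaround, and a sharp cusp has $s=0$. The
background curvature $m$ is unknown, and $\sup|m|$ plus its total
variation is at most $M$. It may therefore jump between collapse and
rebound. Outside the window, $I$ may have arbitrarily narrow features.

Below, $C$, $c$, and the constants in $O(\cdot)$ are positive and
independent of $N$, $\tau$, the instant $d$, and the particular waveform.
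They may depend on the other fixed parameters. We take $\tau$ and $1/N$
smaller than a constant of the same kind. There are three results.

\emph{Result 1. From $N$ pulse pairs one can form an estimate
$\hat s^2$ with}
\begin{equation}\label{r1}
\E|\hat s^2-s^2|\le C\min(\tau^2,\ \tau^3+N^{-3/8}).
\end{equation}

\emph{Result 2. For any chosen instant $d$, from $N$ shots of two or
three pulses one can form an estimate $\hat I(d)$ with}
\begin{equation}\label{r2}
\E|\hat I(d)-I(d)|\le C(\tau+N^{-1/6}).
\end{equation}

\emph{Result 3. Let $M>0$, $V_1>V_0$, $U\ge V_0$, and
$I_{\max}\ge3V_0W$. Allow any fixed number $k$ of pulses per shot, each
read separately with independent Gaussian noise of known variance
$\sigma^2>0$. Allow arbitrary, adaptively chosen delays, and let the
jitter be independent between shots with a known $C^\infty$ density
supported in $[-1,1]$. Then every estimator based on $N$ shots satisfies}
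\begin{align}
\sup\E|\hat s^2-s^2|&\ge c\min(\tau^2,\ \tau^3+N^{-3/8}),\label{r3a}\\
\sup\E|\hat I(d)-I(d)|&\ge c_\zeta(\tau N^{-\zeta}+N^{-1/6}),\label{r3b}
\end{align}
\emph{for every $\zeta>0$ and $|d|\ge2W$. The suprema are over the
waveforms and decompositions described above.}

When $s$ is comparable to $\tau$, Eq.~(\ref{r1}) gives a small relative
error once $\tau\gg N^{-3/16}$. Divided by a slope, Eq.~(\ref{r2}) is a
timing error. The noise level enters both bounds only through $C$, so it
affects the cost of a given resolution but sets no floor.

The estimators are built from filters. Let $F$ be a continuous function
supported in $[-3,3]$ whose second derivative is a finite measure. Take
for $\nu$ the second derivative of $\ell F(a/\ell)$. This measure has
zero mass, and $\|\nu\|$ does not depend on $\ell$. Denote the filtered
waveform by $F_\ell I$. For $4\ell<L-1$ and $|t|\le L+1$, two
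integrations by parts give $F_\ell I=A_F+B_F$, where
\begin{equation}\label{AB}
\begin{split}
A_F(t)&=V\ell\,\E F\bigl((X-t)/\ell\bigr),\\
B_F(t)&=\ell\int F(a/\ell)\,m(t+a)\,da,
\end{split}
\end{equation}
and $X$ has distribution $\mu$. If $\tau\le\ell$, then $A_F$ vanishes for
$|t|>4\ell$, so $\rho=1$ on its support. Moreover,
\begin{equation}\label{size}
\begin{gathered}
|A_F|\le C\ell,\qquad |B_F|\le C\ell^2,\\
\langle|B_F|\rangle\le C\ell^3\quad\text{if }\textstyle\int F=0 .
\end{gathered}
\end{equation}
For the last bound, replace $m(t+a)$ by $m(t+a)-m(t)$ and use
$\langle|m(\cdot+a)-m|\rangle\le M|a|$.

One filter is the triangle $\Lambda(x)=\max(1-|x|,0)$, which produces an
ordinary second difference. Its moments of order 0, 2, and 4 are $1$,
$1/6$, and $1/15$. We also fix smooth filters $P$ and $Q$ with
\[
P(x)=1,\qquad Q(x)=x^2-\tfrac16\qquad(|x|\le2),
\]
shaped on $2<|x|<3$ so that each has zero integral. Finally, set
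$R=P-\frac{30}{7}Q$. The moments of $\Lambda$ give
\begin{equation}\label{moments}
\int\Lambda R=1,\qquad\int x\Lambda R=\int x^2\Lambda R=0 .
\end{equation}

Ratios of noisy averages are controlled by an elementary rule. Suppose
that $x\in[0,b]$, that $\E v\ge\lambda>0$, and that $\E|v-\E v|$ and
$\E|u-xv|$ are both at most $\lambda\epsilon$. Let $\hat x$ be $u/v$
clipped to $[0,b]$, or zero if $v=0$. Then
\begin{equation}\label{ratio}
\E|\hat x-x|\le2(1+b)\epsilon .
\end{equation}
Indeed, the error is at most $2|u-xv|/\lambda$ when $v\ge\lambda/2$. The
opposite event has probability at most $2\epsilon$ by Markov's
inequality, and on it the error is at most $b$.

We first measure the duration. Let $\ell\ge2\tau$, and let $X,X'$ be
independent with distribution $\mu$. A change of variable gives
\[
\langle A_\Lambda A_F\rangle=V^2\ell^3\,\E\int\Lambda(x)\,
F\Bigl(x+\frac{X'-X}{\ell}\Bigr)dx .
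\]
The argument of $F$ stays in $[-2,2]$, and $\E(X'-X)^2=2s^2$. By
Eq.~(\ref{size}), the three products containing a background term
contribute $O(\ell^4)$. Thus, for any shape of turnaround,
\begin{align}
\langle\Lambda_\ell I\cdot P_\ell I\rangle
 &=V^2\ell^3+O(\ell^4),\label{P}\\
\langle\Lambda_\ell I\cdot Q_\ell I\rangle
 &=2V^2\ell s^2+O(\ell^4).\label{Q}
\end{align}
Estimate these by Eq.~(\ref{pair}), using half of the shots for each, and
call the results $v$ and $u$, respectively. Equation~(\ref{ratio})
applies with $x=2s^2/\ell^2$, $b=2\tau^2/\ell^2$,
$\lambda=V_0^2\ell^3/2$, and $\epsilon=C(\ell+\ell^{-3}N^{-1/2})$. The
estimate $\hat s^2=\ell^2\hat x/2$ therefore satisfies
\[
\E|\hat s^2-s^2|\le C(\ell^3+\ell^{-1}N^{-1/2}).
\]
Clipping also keeps the error at most $\tau^2$. The choice
$\ell=2\tau+N^{-1/8}$ proves Result~1.

The same measurement calibrates the trigger. Clipping $v/\ell^3$ to
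$[V_0^2,V_1^2]$ and taking the square root gives an estimate $\hat V$
with
\begin{equation}\label{V}
\E|\hat V-V|\le C(\ell+\ell^{-3}N^{-1/2}).
\end{equation}

To recover the waveform, we use the filtered turnaround as a sampling
gate. A single factor $\Lambda_\ell I$ has a peak of area $V\ell^2$, but
the peak stands on a pedestal of comparable area due to $m$. A product of
two factors suppresses the pedestal, but its area is only of order
$\ell^3$, so it is noisier. We therefore use the first gate for rapid
variations, to which the pedestal is insensitive, and a wider gate of the
second kind for slow ones. Set
\[
h=\tau+N^{-1/6},\qquad \ell=h^{2/3},\qquad r=h^{1/2},
\]
so that $N^{-1/2}\le h^3$. Let $\phi$ be an even $C^\infty$ probability
density supported in $[-1,1]$, and write $\phi_r(a)=\phi(a/r)/r$. Split
$I$ into coarse and fine parts,
\[
I_c(t)=\int I(t+a)\phi_r(a)\,da,\qquad I_f=I-I_c .
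\]
The bound on the slope implies
\begin{equation}\label{bands}
\begin{gathered}
|I_c'|\le U,\qquad|I_c'''|\le Cr^{-2},\\
|I_f|\le Ur,\qquad|I_f'|\le2U .
\end{gathered}
\end{equation}
In addition, $I_f=G'$ with $|G|\le Ur^2/2$. To see this, let $G$ be an
antiderivative of $I$ minus its average against $\phi_r$, and apply
Taylor's theorem; the linear term vanishes because $\phi$ is even. We
divide the shots into three equal batches. The first supplies $\hat V$,
whose mean error is $O(h^{2/3})$ by Eq.~(\ref{V}).

The second batch measures the fine part with pulse pairs. Let $\nu_1$ be
the triangle filter at scale $h$, and let
$\nu_2=\delta_d-\phi_r(a-d)\,da$. Equation~(\ref{pair}) gives a statistic
$z$ with standard deviation $O(h^3)$ and mean
\[
\E z=\bigl\langle(A_\Lambda+B_\Lambda)\,I_f(\cdot+d)\bigr\rangle ,
\]
where Eq.~(\ref{AB}) is taken at scale $h$. The function $A_\Lambda$ is
nonnegative, has integral $Vh^2$, and vanishes for $|t|>2h$. It
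contributes $Vh^2I_f(d)+O(h^3)$. The function $B_\Lambda$ is $h^2$ times
an average of translates of $m$, so $\rho B_\Lambda$ has compact support
and total variation at most $3Mh^2$. Integrating by parts against
$I_f=G'$ bounds its contribution by $3Mh^2\sup|G|=O(h^3)$. Set
$\hat I_f=z/(\hat Vh^2)$. Then
\[
\hat I_f-I_f(d)=\frac{z-Vh^2I_f(d)}{\hat Vh^2}
+I_f(d)\frac{V-\hat V}{\hat V},
\]
and since $\hat V\ge V_0$,
\begin{equation}\label{fine}
\E|\hat I_f-I_f(d)|\le C(h+rh^{2/3})\le Ch .
\end{equation}

The third batch measures the coarse part with three pulses. The first two
form the gate $g=\Lambda_\ell I\cdot R_\ell I$, and the third has
$\nu_3=\phi_r(a-d)\,da$. The filters are Lipschitz, so
$A_F(t)=V\ell F(-t/\ell)+O(\tau)$. Together with Eq.~(\ref{size}), this
gives
\begin{equation}\label{gate}
g(t)=V^2\ell^2(\Lambda R)(t/\ell)+e_1(t)+e_2(t).
\end{equation}
Here $e_1$ vanishes for $|t|>4\ell$ and obeys
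$|e_1|\le C(\ell\tau+\ell^3)$, while $e_2=B_\Lambda B_R$ obeys
$\langle|e_2|\rangle\le C\ell^5$. In particular,
\[
\langle g\rangle=V^2\ell^3+O(\ell^2\tau+\ell^4)\ge V_0^2\ell^3/2 .
\]
Now integrate Eq.~(\ref{gate}) against $I_c(t+d)-I_c(d)$. By Taylor's
theorem and Eqs.~(\ref{moments}) and (\ref{bands}), the leading term
contributes $O(\ell^6/r^2)$. The term $e_1$ contributes
$O(\ell^3\tau+\ell^5)$, and $e_2$ contributes $O(\ell^5)$. Because
$\ell^3/r^2=h$, $\tau\le h$, and $\ell^2\le h$, we obtain
\begin{equation}\label{coarse}
\bigl|\langle g\,I_c(\cdot+d)\rangle-I_c(d)\langle g\rangle\bigr|
\le C\ell^3h .
\end{equation}
Let $\hat I_c$ be the ratio of the second batch mean in
Eq.~(\ref{triple}) to the first, clipped to $[0,I_{\max}]$. The unknown
factor $1+\gamma$ cancels. Both means fluctuate by $O(N^{-1/2})$, and
$N^{-1/2}\le h^3=\ell^3h$. Equations~(\ref{ratio}) and (\ref{coarse})
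therefore give $\E|\hat I_c-I_c(d)|\le Ch$. With Eq.~(\ref{fine}), this
proves Result~2 for $\hat I(d)=\hat I_c+\hat I_f$.

We turn to the lower bounds, which use Le Cam's two-point
method~\cite{tsybakov}. If two distributions of the data have
Kullback--Leibler divergence at most $1/2$, their total variation
distance is at most $1/2$. If a quantity differs by $\Delta$ between
them, every estimator of it then has mean absolute error at least
$\Delta/4$ under one of the two.

Let $\psi$ be the jitter density and $\Gamma$ the $k$-dimensional
Gaussian noise density. A shot with nominal pulse times $a_1,\dots,a_k$
yields readings with density
\[
p_I(\mathbf y)=\int\psi(t)\,
\Gamma\bigl(\mathbf y-\mathbf x(t)\bigr)\,dt,
\quad x_i(t)=I(t+a_i).
\]
Since $\mathbf x$ is bounded, $p_I$ is at least
$c\exp(-|\mathbf y|^2/2\sigma^2-C|\mathbf y|)$. Likewise, the derivatives
of $\Gamma(\mathbf y-\mathbf x)$ of any fixed order are at most $C\Theta$
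in magnitude, where
$\Theta=\exp(-|\mathbf y|^2/2\sigma^2+C|\mathbf y|)$. Suppose that two
waveforms satisfy
\begin{equation}\label{close}
|p_{\tilde I}-p_I|\le\kappa\,\Theta
\quad\text{for all }a_1,\dots,a_k .
\end{equation}
The divergence per shot is then at most
$\int(p_{\tilde I}-p_I)^2/p_I\le C\kappa^2$. By the chain rule, the total
divergence is at most $CN\kappa^2$, even for adaptive delays. The
two-point bound thus applies whenever $\kappa\le cN^{-1/2}$ with $c$
small enough.

Let $\tilde I=I+f$, where $f$ has zero integral and is supported in an
interval of length $2\ell$. Then Eq.~(\ref{close}) holds with
\begin{equation}\label{perturb}
\kappa=C\Bigl(\ell\int|f|+\int f^2\Bigr).
\end{equation}
To prove this, expand $\Gamma$ to first order in $f$. The remainder
integrates to at most $C\Theta\int f^2$. Each linear term is the integral
of $f(t+a_i)$ against
$-\psi(t)\,\partial_i\Gamma(\mathbf y-\mathbf x(t))$, which has Lipschitz
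constant $C\Theta$ in $t$. Its value at the center of the support can be
subtracted, because $\int f=0$, and this leaves at most
$C\Theta\ell\int|f|$.

All of our test waveforms are modifications of
\[
I_*(t)=V_0\bigl[W+\tfrac12\min(|t|,2W)\bigr],
\]
which has $\mu=\delta_0$ and $m=0$. They respect the bounds on $I$ and
$I'$ when the constants $c$ below are small. For the duration, take
$\ell=cN^{-1/8}$, $s^2=c\min(\tau^2,\ell^3)$, and
\[
f(t)=\tfrac12V_0\bigl[\max(s-|t|,0)-s^2\phi_\ell(t)\bigr].
\]
The waveform $I_*+f$ has $\mu=(\delta_{-s}+\delta_s)/2$, of variance
$s^2$, and $m=-V_0s^2\phi_\ell''/2$. It is admissible because the size
and variation of $m$ are $O(s^2/\ell^3)$. Since $\int f=0$,
Eq.~(\ref{perturb}) gives
$\kappa\le C(\ell s^2+s^3+s^4/\ell)\le C\ell^4$. The worst-case error is
therefore at least $c\min(\tau^2,N^{-3/8})$.

The remaining term $\tau^3$ comes from the freedom in separating
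turnaround from background. The same waveform $I_*$ also satisfies
Eq.~(\ref{class}) with $m=-M/3$ on $[-\tau,\tau]$, $m=0$ elsewhere, and
$V\mu=V_0\delta_0-m$. This decomposition has $V=V_0+2M\tau/3$ and
$s^2=2M\tau^3/(9V)$, and no data distinguish it from the one with $s=0$.
The two bounds together prove Eq.~(\ref{r3a}).

For the waveform, fix a smooth function $\chi$ supported in $[-1,1]$,
with $\chi(0)=1$ and $\int\chi=0$. Add to $I_*$ the feature
$f(t)=ch\,\chi((t-d)/h)$, which lies outside the window. It changes
$I(d)$ by $ch$, while Eq.~(\ref{perturb}) gives $\kappa\le Ch^3$. Taking
$h=cN^{-1/6}$ yields the second term of Eq.~(\ref{r3b}).

The first term expresses the fact that a rounded trigger cannot fix the
phase of a much faster oscillation. For $\tau>0$, $n\ge1$, and
$\theta=0$ or $\pi$, consider the admissible waveforms
\[
(I_**\phi_\tau)(t)+\frac{c\tau}{n}\,
\chi\Bigl(\frac{t-d}{\tau}\Bigr)
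\cos\Bigl(\frac{n(t-d)}{\tau}+\theta\Bigr).
\]
Their values at $d$ differ by $2c\tau/n$. The density of one shot has the
form $\int\Phi(t,nt/\tau+\theta)\,dt$. Here $\Phi(t,\vartheta)$ is
$\psi(t)\Gamma(\mathbf y-\mathbf x)$ with the cosine in $x_i$ replaced by
$\cos[\vartheta+n(a_i-d)/\tau]$. This function is smooth, compactly
supported in $t$, and periodic in $\vartheta$. For each integer $q\ge2$,
\[
|\partial_t^q\Phi|\le C_q\tau^{-q}\Theta,
\]
uniformly in $n$, $\vartheta$, and the $a_i$. Expand
$\Phi=\sum_j\Phi_j(t)e^{\mathrm ij\vartheta}$. The term $j=0$ does not
depend on $\theta$. For $j\ne0$, integrating by parts $q$ times gives
\[
\Bigl|\int\Phi_j(t)\,e^{\mathrm ijnt/\tau}dt\Bigr|
\le C_q(|j|n)^{-q}\,\Theta .
\]
Summing over $j$ shows that Eq.~(\ref{close}) holds with
$\kappa=C_qn^{-q}$. Choosing $n$ to be a large multiple of $N^{1/(2q)}$
gives an error of at least $c_q\tau N^{-1/(2q)}$. Since $q$ is arbitrary,
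this completes the proof of Result~3.

Several instrumental effects leave the duration measurement intact.
Unequal gains, linear cross talk such as that reported in
Ref.~\cite{vacca}, and independent, stationary fluctuations of the common
laser energy all keep the conditional mean of $(Y_2-Y_1)^2$ quadratic in
$I(T+a_1)$ and $I(T+a_2)$. They therefore multiply Eqs.~(\ref{P}) and
(\ref{Q}) by the same factor, which cancels provided that it is nonzero.
A finite pulse convolves $\mu$ with the pulse envelope and adds the known
variance of that envelope to $s^2$. If the jitter is independent and
identically distributed, the random settings can be drawn in advance and
run in any order, so the delay lines need not move quickly.

The assumptions also set limits. Result~2 requires calibrated channels
without cross talk, and its $N$ counts the shots spent on one instant
$d$. A second cusp inside the window is not covered. Neither are
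shot-to-shot changes of the waveform, such as those attributed to
nonsphericity~\cite{weninger97,vacca}, unless they act as noise of the
assumed kind. We have not optimized the constants, and we do not claim
that a run of practical length would surpass the 50~ps achieved with fast
electronics~\cite{weninger00}.

In conclusion, intensity noise need not limit the resolution of DLS.
Signed averaging over random delays lets the turnaround serve as its own
trigger, without knowledge of the noise or jitter distributions. Pulse
pairs then resolve turnaround durations down to order $N^{-3/16}$, and a
third pulse recovers the waveform to order $\tau+N^{-1/6}$. In the
noise-limited regime, halving these two scales takes about 40 and 64
times as many shots, respectively. No choice of delays, analysis, or
fixed number of pulses improves the exponents.

\begin{thebibliography}{99}
\bibitem{gaitan} D. F. Gaitan, L. A. Crum, C. C. Church, and R. A. Roy,
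J. Acoust. Soc. Am. \textbf{91}, 3166 (1992).
\bibitem{brenner} M. P. Brenner, S. Hilgenfeldt, and D. Lohse,
Rev. Mod. Phys. \textbf{74}, 425 (2002).
\bibitem{weninger97} K. R. Weninger, B. P. Barber, and S. J. Putterman,
Phys. Rev. Lett. \textbf{78}, 1799 (1997).
\bibitem{weninger00} K. R. Weninger, P. G. Evans, and S. J. Putterman,
Phys. Rev. E \textbf{61}, R1020 (2000).
\bibitem{gompf} B. Gompf and R. Pecha,
Phys. Rev. E \textbf{61}, 5253 (2000).
\bibitem{hoeppe} H. P. Hoeppe \emph{et al.},
New J. Phys. \textbf{26}, 033002 (2024).
\bibitem{vacca} G. Vacca, R. D. Morgan, and R. B. Laughlin,
Phys. Rev. E \textbf{60}, R6303 (1999).
\bibitem{rella} C. W. Rella \emph{et al.},
Opt. Commun. \textbf{157}, 335 (1998).
\bibitem{lohmann} A. W. Lohmann and B. Wirnitzer,
Proc. IEEE \textbf{72}, 889 (1984).
\bibitem{perry} A. Perry, J. Weed, A. S. Bandeira, P. Rigollet, and
A. Singer, SIAM J. Math. Data Sci. \textbf{1}, 497 (2019);
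Z. Dou, Z. Fan, and H. H. Zhou, Ann. Stat. \textbf{52}, 261 (2024).
\bibitem{alghattas} O. Al-Ghattas, A. Little, D. Sanz-Alonso, and
M. Sweeney, arXiv:2506.12201.
\bibitem{bendory20} T. Bendory, A. Jaffe, W. Leeb, N. Sharon, and
A. Singer, arXiv:2006.15354.
\bibitem{fung} R. Fung \emph{et al.}, Nature \textbf{532}, 471 (2016).
\bibitem{delaigle} A. Delaigle, P. Hall, and P. Qiu,
J. R. Stat. Soc. B \textbf{68}, 201 (2006).
\bibitem{saalfrank} B. Saalfrank, Y. Spahn, C.-T. Ho, I. A. Yu, and
T. Peters, arXiv:2612.18120.
\bibitem{schennach} S. M. Schennach, Ann. Stat. \textbf{41}, 1642 (2013).
\bibitem{heraldo} M. Guizar-Sicairos and J. R. Fienup,
Opt. Express \textbf{15}, 17592 (2007).
\bibitem{bendory18} T. Bendory, N. Boumal, W. Leeb, E. Levin, and
A. Singer, arXiv:1810.00226.
\bibitem{tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric
Estimation} (Springer, New York, 2009), Chap.~2.
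\end{thebibliography}

\end{document}
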